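\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}

\title{Riesz transforms of all orders for Gru\v sin operators:\\
a short proof without groups or Calder\'on--Zygmund theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Robinson and Sikora proved that the Riesz transforms of all orders of
$-\Delta_x-|x|^{2N}\Delta_y$ are of weak type $(1,1)$ and bounded on $L^p$ for
$1<p<\infty$. They transferred the result from a nilpotent Lie group. We give a
short self-contained proof. The Feynman--Kac formula shows that each derivative
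of the heat kernel is dominated by an average of the heat kernel at later times.
This one inequality gives the $L^2$ bound and, by a fixed-point argument, the
weak-type bound for the transforms and their adjoints.
\end{abstract}

\section{Introduction}

Fix integers $n,m,N\ge1$, write $z=(x,y)\in\R^n\times\R^m$, and let
\[
H=-\Delta_x-|x|^{2N}\Delta_y,\qquad P_t=e^{-tH}.
\]
Let $X^\alpha$ denote a product of $|\alpha|$ vector fields chosen from
$\partial_{x_i}$ and $x^\nu\partial_{y_l}$, $|\nu|=N$. It is convenient to expand
such products. Let $\cD_k$ be the real span of the monomials
\begin{equation}\label{mon}
x^\mu\partial_x^\beta\partial_y^\gamma,\qquad
|\mu|\le N|\gamma|,\qquad |\beta|+(N+1)|\gamma|-|\mu|=k .
\end{equation}
When an $x$-derivative falls on a coefficient, $|\beta|$ and $|\mu|$ both drop by
one. Hence $\cD_k\cD_l\subset\cD_{k+l}$, and $\cD_k$ is stable under the formal
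adjoint $D\mapsto D^\dagger$. In particular $X^\alpha\in\cD_{|\alpha|}$ and
$H\in\cD_2$.

\begin{theorem}\label{main}
Let $k\ge1$ and $D\in\cD_k$; for example, $D=X^\alpha$ with $|\alpha|=k$. Then
$DH^{-k/2}$ extends to a bounded operator $R$ on $L^2(\R^{n+m})$. Both $R$ and
$R^*$ are of weak type $(1,1)$ and bounded on $L^p(\R^{n+m})$ for $1<p<\infty$.
\end{theorem}

The assertion about $X^\alpha H^{-|\alpha|/2}$ is the main theorem of Robinson and
Sikora \cite[Theorem~3.1]{RS}. We prove Theorem~\ref{main} in
Sections~\ref{s:crit}--\ref{s:proof}. Section~\ref{s:Y} is a supplement that
recovers the results of \cite{RS} on the fields $(\nabla_x,|x|^N\nabla_y)$.

\paragraph{Previous work.}
Before \cite{RS}, the first-order transforms were known to be of weak type $(1,1)$
and bounded for $1<p\le2$ \cite[Theorem~8.1]{RS08}. Jotsaroop, Sanjay and
Thangavelu \cite{JST} had obtained $L^p$ bounds for $m=N=1$.

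The proof in \cite{RS} realizes $H$ as the image of a sub-Laplacian under a
representation of a nilpotent Lie group. It quotes the Riesz transform theorem on
that group \cite{ERS}, regularizes, and applies the strong-type and weak-type
transference theorems of Coifman and Weiss \cite{CW}. Recent work on Gru\v sin
operators with drift also proceeds by transference \cite{GG}. Since the group is
stratified, one can replace \cite{ERS} by Folland's theory \cite{F}. That route
still needs H\"ormander's hypoellipticity theorem, singular integrals on
homogeneous groups, and transference. Gaussian bounds for derivatives of the heat
kernel are available as a starting point for Calder\'on--Zygmund theory, but they
too are proved by lifting to a group \cite{BB}.

A different approach to weak-type bounds, through an obstacle problem, was
introduced by Ouyang, Spector and Stockdale \cite{OSS}. It was extended to
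stratified groups in \cite{MWZ}, and to manifolds and local Dirichlet spaces in
\cite{CJLL}. One writes $f=h+H^{1/2}u$ and uses \emph{locality}: the gradient of
$u$ vanishes almost everywhere on $\{u=0\}$. This treats first-order transforms
for $p\le2$. Locality is not available for transforms of arbitrary order or for
their adjoints.

\paragraph{What is new.}
The contribution is the proof, which has three parts.
\begin{enumerate}
\item A weak-type criterion in which \emph{pointwise domination} replaces locality
(Lemma~\ref{crit}). It involves only bounded operators, so the obstacle problem is
solved by the contraction principle.
\item A direct proof of one inequality for derivatives of $P_t$
(Proposition~\ref{dom}).
\item A deduction of the whole theorem from that inequality, for all orders and for
$R$ and $R^*$ together (Section~\ref{s:proof}).
\end{enumerate}
No Lie group, transference, hypoellipticity theorem, control distance, doubling
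property, covering lemma or singular integral theorem is used. In particular, the
auxiliary theorem of \cite{RS} on general group representations is neither needed
nor reproved.

The idea of using an obstacle problem is taken from \cite{OSS}. The fixed-point
equation below is familiar from the filling scheme of ergodic theory and from
divisible sandpiles. Testing $T(I-S)$ with an approximate identity $S$ is in the
spirit of Duong and McIntosh \cite{DM}. Wang \cite{W} used Brownian functionals to
obtain gradient estimates for Gru\v sin semigroups. The $L^2$ step is a standard
almost orthogonality argument.

\paragraph{Standard facts and conventions.}
Besides the spectral theorem, Marcinkiewicz interpolation and elementary properties
of Brownian motion, we use the following textbook facts. Let
$g_t(w)=(4\pi t)^{-d/2}e^{-|w|^2/4t}$ for $w\in\R^d$. Let $B$ be standard Brownian
motion in $\R^n$, and put
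\[
b_s=\sqrt2\,(B_s-sB_1),\qquad \omega_s=(1-s)x+sx'+\sqrt t\,b_s\qquad(0\le s\le1).
\]
If $q\ge0$ is a polynomial, then $-\Delta+q$ is essentially self-adjoint on
$C_c^\infty(\R^n)$ \cite[Theorem~X.28]{ReS}. Its heat kernel is given by the
Feynman--Kac formula \cite[Section~6]{S}:
\begin{equation}\label{FK}
e^{-t(-\Delta+q)}(x,x')=g_t(x-x')\,\E\exp\Big(-t\int_0^1q(\omega_s)\,ds\Big).
\end{equation}

After a Fourier transform in $y$, the operator $H$ is the direct integral of the
operators $H_\eta=-\Delta_x+|\eta|^2|x|^{2N}$. It is nonnegative, self-adjoint and
injective. It is the only self-adjoint realization extending $H|_{C_c^\infty}$,
because an $L^2$ distributional solution of $(H+1)u=0$ vanishes on almost every
fibre.

Derivatives are taken in the sense of distributions. Constants $C$ depend only on
$n,m,N$, the differential operator under consideration, and $p$ where it occurs.

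\section{A weak-type criterion}\label{s:crit}

\begin{lemma}\label{crit}
Let $S$ be a positivity-preserving linear operator of norm less than $1$ on both
$L^1$ and $L^2$. Let $T$ be a linear operator on $L^2$ and $A>0$. Suppose that
$\|T\|_{2\to2}\le A$ and
\begin{equation}\label{hyp}
|T(I-S)u|\le A\,Su\qquad\text{for all }0\le u\in L^1\cap L^2 .
\end{equation}
Then $|\{|Tf|>2A\lambda\}|\le2\|f\|_1/\lambda$ for all $0\le f\in L^1\cap L^2$ and
$\lambda>0$.
\end{lemma}

\begin{proof}
The map $u\mapsto(f+Su-\lambda)_+$ is a strict contraction of the nonnegative cone
of $L^1\cap L^2$. Let $u$ be its fixed point, and put
\[
h=f+Su-u=\min(f+Su,\lambda).
\]
Then $0\le h\le\lambda$ and $\int h\le\int f$, so $\|h\|_2^2\le\lambda\|f\|_1$.
On $\Omega=\{u>0\}$ we have $h=\lambda$, so $|\Omega|\le\|f\|_1/\lambda$.
Off $\Omega$ we have $Su\le\lambda$. Since $f=h+(I-S)u$, it follows from
\eqref{hyp} that $|Tf|\le|Th|+A\lambda$ off $\Omega$. By Chebyshev's inequality,
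\[
|\{|Tf|>2A\lambda\}|\le|\Omega|+|\{|Th|>A\lambda\}|
\le\frac{\|f\|_1}{\lambda}+\frac{\|h\|_2^2}{\lambda^2}
\le\frac{2\|f\|_1}{\lambda}.\qedhere
\]
\end{proof}

\section{Derivatives of the heat semigroup}\label{s:heat}

For $z=(x,y)$ and $z'=(x',y')$, write
\[
G(t,v)=g_t(x-x')\,g_v(y-y'),\qquad V_t=t\int_0^1|\omega_s|^{2N}\,ds .
\]
The Fourier transform of $g_v$ is $e^{-v|\eta|^2}$. So \eqref{FK}, applied to
$H_\eta$, shows that $P_t$ has the kernel
\[
p_t(z,z')=\E\,G(t,V_t).
\]
This kernel is positive and symmetric, and has integral $1$ in each variable. Thus
$P_t$ is a positivity-preserving contraction on every $L^p$. The same is true of
the average
\[
M_t=t\int_t^\infty P_r\,\frac{dr}{r^2}.
\]

\begin{proposition}\label{dom}
If $D\in\cD_k$, then for all $t>0$ and $f\in L^2$,
\[
|DP_tf|+|(DP_t)^*f|\le C\,t^{-k/2}M_t|f| .
\]
\end{proposition}

The reason is that the random variance $V_t$ is comparable with the deterministic
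quantity
\[
v_t=t\rho^{2N},\qquad\text{where }\rho=|x|+|x'|+\sqrt t .
\]

\begin{lemma}\label{var}
There is a random variable $\Lambda\ge1$, with all moments finite, such that for all
$t,x,x'$ and all multi-indices $\beta$, including $\beta=0$,
\[
V_t\ge\Lambda^{-1}v_t,\qquad |\partial_x^\beta V_t|\le\Lambda\,t^{-|\beta|/2}v_t .
\]
\end{lemma}

\begin{proof}
Let $L=1+\sup_s|b_s|$. It has all moments, and $|\omega_s|\le L\rho$. For
$|\beta|\le2N$,
\[
|\partial_x^\beta V_t|\le Ct(L\rho)^{2N-|\beta|}\le CL^{2N}t^{-|\beta|/2}v_t ,
\]
and higher derivatives vanish.

Let $\|\cdot\|$ be the norm of $L^2([0,1];\R^n)$, and let $\delta$ be the distance in
this norm from $b$ to the affine paths. Then $\sqrt t\,\delta\le\|\omega\|$. Since
all norms on the space of affine paths are equivalent,
\[
|x|+|x'|\le C\|\omega-\sqrt t\,b\|\le C(\|\omega\|+L\sqrt t).
\]
Hence $\rho\le C(1+L/\delta)\|\omega\|$. Also $V_t\ge t\|\omega\|^{2N}$ by H\"older's
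inequality. So $\Lambda=C(L+L/\delta)^{2N}$ works, provided $1/\delta$ has all
moments.

Given $J$, choose real $\phi_1,\dots,\phi_J\in C_c^\infty(0,1)$ with disjoint supports
and $\|\phi_j''\|_2=1$. The $\phi_j''$ are orthonormal and orthogonal to affine
functions. Bessel's inequality in the first coordinate gives
$\delta^2\ge\sum_jZ_j^2$, where
\[
Z_j=\int_0^1\phi_j''(s)\,b_s^{(1)}\,ds=-\sqrt2\int_0^1\phi_j'(s)\,dB_s^{(1)} .
\]
The $Z_j$ are independent nondegenerate Gaussians. Thus
$\PP(\delta<\eps)\le C_J\eps^J$ for every $J$, as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{dom}]
We may assume that $D$ is a monomial \eqref{mon}. We use the elementary inequalities
\begin{gather}
|\partial_t^j\partial_w^\gamma g_t(w)|\le C_{j,\gamma}\,t^{-j-|\gamma|/2}g_{2t}(w),
\label{g1}\\
g_t\le\sigma^{d/2}g_{\sigma t},\qquad
\sigma v_t\le v_{\sigma t}\le\sigma^{N+1}v_t\qquad(\sigma\ge1).\label{g2}
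\end{gather}

\emph{Differentiation.} By the chain rule,
$\partial_x^\beta\partial_y^\gamma[G(t,V_t)]$ is a finite sum of terms
\[
(\partial^{\beta_0}g_t)(x-x')\,
(\partial_v^j\partial^\gamma g_v)(y-y')\big|_{v=V_t}\,
\prod_{i=1}^j\partial_x^{\beta_i}V_t,\qquad \beta_0+\dots+\beta_j=\beta .
\]
Lemma~\ref{var} gives $|\partial_x^{\beta_i}V_t|\le\Lambda^2t^{-|\beta_i|/2}V_t$. By
\eqref{g1}, each term is therefore bounded by
$C\Lambda^{2j}t^{-|\beta|/2}V_t^{-|\gamma|/2}G(2t,2V_t)$. Since $|\mu|\le N|\gamma|$
and $\rho\ge\sqrt t$,
\[
|x^\mu|\,v_t^{-|\gamma|/2}\le t^{-|\gamma|/2}\rho^{|\mu|-N|\gamma|}
\le t^{(|\beta|-k)/2}.
\]
Consequently
\begin{equation}\label{path}
|D_z[G(t,V_t)]|\le C\Lambda^Ct^{-k/2}G(2t,2V_t).
\end{equation}
As $V_t\ge\Lambda^{-1}t^{N+1}$, the right side is at most $C_t\Lambda^C$ uniformly in
$z,z'$. So $p_t$ is smooth in $z$, and we may differentiate under the expectation.

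\emph{Removing the randomness.} If $2\Lambda t\le r\le4\Lambda t$, then
Lemma~\ref{var} and \eqref{g2} give $2V_t\le v_r\le(4\Lambda)^{N+2}V_t$. Hence
$G(2t,2V_t)\le C\Lambda^CG(r,v_r)$, again by \eqref{g2}. Average this against the
probability measure $4\Lambda t\,r^{-2}dr$ on $[2\Lambda t,4\Lambda t]$, and enlarge
the interval to $[t,\infty)$. The resulting integral is not random. Taking
expectations in \eqref{path}, we get
\begin{equation}\label{upper}
|D_zp_t(z,z')|\le Ct^{-k/2}\cdot t\int_t^\infty G(r,v_r)\,\frac{dr}{r^2}.
\end{equation}

\emph{Returning to the heat kernel.} Fix $\kappa\ge1$ with
$\PP(\Lambda\le\kappa)\ge\frac12$. On this event
$v_r\le V_{\kappa r}\le\kappa^{N+2}v_r$, so $G(r,v_r)\le CG(\kappa r,V_{\kappa r})$.
Taking expectations gives
\begin{equation}\label{lower}
G(r,v_r)\le Cp_{\kappa r}(z,z').
\end{equation}
By \eqref{upper} and \eqref{lower}, $|D_zp_t|$ is at most $Ct^{-k/2}$ times the kernel
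of $M_t$. By Fubini's theorem, $D_zp_t$ is the kernel of $DP_t$. Since the kernel of
$M_t$ is symmetric, the same bound holds for the kernel of $(DP_t)^*$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s:proof}

Let $W$ be the space of $u\in L^2$ such that $D'u\in L^2$ for all
$D'\in\bigcup_l\cD_l$. By Proposition~\ref{dom}, $P_tL^2\subset W$. Each monomial
\eqref{mon} is a product of fields $\partial_{x_i}$ and $x^\nu\partial_{y_l}$ with
$|\nu|\le N$. These fields preserve $W$. They are skew-symmetric on $W$, by
integration by parts along almost every coordinate line. Thus
\begin{equation}\label{parts}
\langle D'u,w\rangle=\langle u,(D')^\dagger w\rangle\qquad(u,w\in W,\ D'\in\cD_l).
\end{equation}

\paragraph{Step 1: the $L^2$ bound.}
Let $f_j=\mathbf 1_{[4^j,4^{j+1})}(H)f$ for $j\in\mathbb Z$, and suppose that only
finitely many $f_j$ are nonzero. Put $u_j=H^{-k/2}f_j$, so that
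$\|u_j\|_2\le2^{-jk}\|f_j\|_2$. We can write $u_j=P_{4^{-j}}w_j$ with
$\|w_j\|_2\le e^4\|u_j\|_2$. Proposition~\ref{dom}, applied to
$D^\dagger D\in\cD_{2k}$, then gives $\|D^\dagger Du_j\|_2\le C2^{jk}\|f_j\|_2$. So
for $i\le j$,
\[
|\langle Du_i,Du_j\rangle|=|\langle D^\dagger Du_i,u_j\rangle|
\le C2^{-k(j-i)}\|f_i\|_2\|f_j\|_2 .
\]
Summing and using Cauchy--Schwarz gives $\|DH^{-k/2}f\|_2\le C\|f\|_2$. Such $f$ form
a core for $H^{-k/2}$, so $DH^{-k/2}$ has a bounded extension $R$.

\paragraph{Step 2: truncation.}
For $0<\eps\le\frac12$, the identity $DP_t=RH^{k/2}P_t$ gives
\[
R_\eps:=\int_\eps^{1/\eps}t^{k/2-1}DP_t\,dt=R\,\psi_\eps(H),\qquad
\psi_\eps(\xi)=\int_{\eps\xi}^{\xi/\eps}t^{k/2-1}e^{-t}\,dt .
\]
Hence $\|R_\eps\|_{2\to2}\le C$. Moreover $R_\eps\to\Gamma(k/2)R$ and
$R_\eps^*\to\Gamma(k/2)R^*$ strongly as $\eps\to0$.

Let $T$ be $R_\eps$ or $R_\eps^*$. Thus $T=\int_\eps^{1/\eps}t^{k/2-1}T_t\,dt$, where
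$T_t$ is $DP_t$ or $(DP_t)^*$ respectively. From now on $0\le u\in L^2$. We claim that
\begin{equation}\label{two}
|T_tHP_su|\le C(s+t)^{-k/2-1}M_{s+t}u\qquad(s,t>0).
\end{equation}
If $T_t=DP_t$, then $T_tHP_s=DHP_{s+t}$, and this is Proposition~\ref{dom}. If
$T_t=(DP_t)^*$, then \eqref{parts} gives
\[
T_tHP_s=(HDP_t)^*P_s=P_t(D^\dagger HP_s).
\]
When $s\le t$, apply Proposition~\ref{dom} to $(HDP_t)^*$ and note that
\[
M_tP_su=t\int_{s+t}^\infty P_ru\,\frac{dr}{(r-s)^2}\le4M_{s+t}u .
\]
When $s\ge t$, apply it to $D^\dagger HP_s$ and use $P_tM_su\le4M_{s+t}u$ in the same
way. This proves \eqref{two}.

\paragraph{Step 3: verifying the criterion.}
Consider the average
\[
Q=\frac{\sqrt\eps}{2}\int_\eps^\infty P_r\,\frac{dr}{r^{3/2}} .
\]
It preserves positivity and is a contraction on $L^1$ and $L^2$. The operator $I-Q$
serves as a bounded substitute for $\sqrt{\eps H}$. The spectral theorem and an
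integration by parts give
\begin{equation}\label{IQ}
I-Q=\int_0^\infty\min\big(1,\sqrt{\eps/s}\,\big)\,HP_s\,ds,
\end{equation}
as a strongly convergent improper integral. By Fubini's theorem,
\begin{equation}\label{MQ}
\sqrt\eps\int_\eps^\infty M_\tau u\,\frac{d\tau}{\tau^{3/2}}
=\sqrt\eps\int_\eps^\infty\Big(\int_\eps^r\frac{d\tau}{\sqrt\tau}\Big)P_ru\,\frac{dr}{r^2}
\le4Qu .
\end{equation}
Combine \eqref{IQ} with \eqref{two}, substitute $\tau=s+t$, and use
$\int_0^\tau t^{k/2-1}(\tau-t)^{-1/2}dt=C\tau^{(k-1)/2}$. This gives
\[
|T(I-Q)u|
\le C\sqrt\eps\int_\eps^\infty\!\!\int_0^\infty
\frac{t^{k/2-1}s^{-1/2}}{(s+t)^{k/2+1}}\,M_{s+t}u\,ds\,dt
\le C\sqrt\eps\int_\eps^\infty M_\tau u\,\frac{d\tau}{\tau^{3/2}}\le CQu .
\]
To obtain a strict contraction, put $S=(1-\eps)Q$. By Proposition~\ref{dom} and
\eqref{MQ},
\[
\eps|Tu|\le C\eps\int_\eps^{1/\eps}M_tu\,\frac{dt}t
\le C\sqrt\eps\int_\eps^{1/\eps}M_tu\,\frac{dt}{t^{3/2}}\le CQu .
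\]
Since $I-S=(1-\eps)(I-Q)+\eps I$ and $Qu\le2Su$, we conclude that
$|T(I-S)u|\le CSu$, with $C$ independent of $\eps$.

\paragraph{Step 4: conclusion.}
Split $f\in L^1\cap L^2$ into four nonnegative parts. Lemma~\ref{crit} gives
$|\{|Tf|>\lambda\}|\le C\|f\|_1/\lambda$, uniformly in $\eps$. Let $\eps\to0$ along a
sequence for which $Tf$ converges almost everywhere. By Fatou's lemma, $R$ and $R^*$
are of weak type $(1,1)$. Marcinkiewicz interpolation shows that both are bounded on
$L^p$ for $1<p\le2$, and duality gives $2\le p<\infty$. \qed

\section{Supplement: the fields $\nabla_x$ and $|x|^N\nabla_y$}\label{s:Y}

Let $Y^\alpha$ be a product of $k=|\alpha|$ fields chosen from $\partial_{x_i}$ and
$|x|^N\partial_{y_l}$. We consider $Y^\alpha H^{-k/2}$ initially on the functions
$f=H^{k/2}u$ with $u\in W$; such $u$ are smooth. If $N$ is even, then
$Y^\alpha\in\cD_k$ and Theorem~\ref{main} applies for every $k$. The unboundedness
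assertion in the February 2014 version of \cite{RS} must therefore be read with $N$
odd.

\begin{corollary}
Let $N$ be odd and $1<p<\infty$.
\begin{enumerate}
\item[(a)] If $k\le N+1$, then $Y^\alpha H^{-k/2}$ is of weak type $(1,1)$ and bounded
on $L^p$.
\item[(b)] If $k=N+1+j$ with $1\le j<n$, then it is of weak type $(1,1)$, and it is
bounded on $L^p$ when $p<n/j$.
\item[(c)] If $j\ge1$ and $p\ge n/j$, then some transform of order $N+1+j$ is not
bounded on $L^p$.
\end{enumerate}
\end{corollary}

The cases $j=1,2$ are those treated in \cite{RS}. For (b) we use the
Hopf--Dunford--Schwartz theorem \cite[Section~VIII.7]{DS}: for a symmetric Markov
semigroup, the operator $f\mapsto\sup_{r>0}r^{-1}\int_0^rP_s|f|\,ds$ is of weak type
$(1,1)$ and bounded on $L^p$ for $p>1$.

\begin{proof}
We may assume that $Y^\alpha$ contains a $y$-derivative. By Leibniz's rule,
$Y^\alpha u$ is a sum of terms $c(x)\partial_x^\beta\partial_y^\gamma u$. Here $c$ is
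smooth away from $0$ and homogeneous of degree
\[
d=|\beta|+(N+1)|\gamma|-k,\qquad N+1-k\le d\le N|\gamma| .
\]
In (a) and (b) all degrees exceed $-n$, so differentiation creates no terms supported
on $\{x=0\}$. If $d\ge0$, then $|c(x)|\le C\sum_i|x_i|^d$ and
$x_i^d\partial_x^\beta\partial_y^\gamma\in\cD_k$. Theorem~\ref{main} controls these
terms, which proves (a).

For (b) it remains to treat $d=-a$ with $1\le a\le j$. Then
$\partial_x^\beta\partial_y^\gamma\in\cD_{k-a}$. Let $U_r$ be the operator with kernel
$G(r,v_r)$. From $u=\Gamma(k/2)^{-1}\int_0^\infty t^{k/2-1}P_tf\,dt$, \eqref{upper}
and Fubini's theorem,
\begin{equation}\label{hardy}
|c\,\partial_x^\beta\partial_y^\gamma u|\le C|x|^{-a}\int_0^\infty r^{a/2-1}U_r|f|\,dr .
\end{equation}
By \eqref{g2} and \eqref{lower}, $U_r|f|\le CP_{\kappa s}|f|$ for $r\le s\le2r$.
Averaging in $s$ shows that $F=\sup_rU_r|f|$ is dominated by a multiple of the
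Hopf--Dunford--Schwartz maximal function.

The range $r\le|x|^2$ contributes at most $CF(x,y)$ to \eqref{hardy}. Suppose that
$4^l|x|^2\le r\le4^{l+1}|x|^2$ with $l\ge0$. Then $|2^lx|\le\sqrt r$, so
\[
g_r(x-x')\le Cg_{2r}(2^lx-x'),\qquad
v_r(x,x')\le v_{2r}(2^lx,x')\le Cv_r(x,x').
\]
Hence $U_r|f|(x,y)\le CF(2^lx,y)$, and the right side of \eqref{hardy} is at most
\[
C\sum_{l\ge0}2^{la}F(2^lx,y).
\]
The $l$th summand has $L^p$ norm at most $C2^{l(a-n/p)}\|f\|_p$, which is summable if
$p<n/j$. It exceeds $2^{-l/2}\lambda/4$ on a set of measure at most
$C2^{l(a+1/2-n)}\|f\|_1/\lambda$, which is summable since $a\le n-1$. As
$\sum_l2^{-l/2}<4$, this proves (b).

For (c), take $u\in C_c^\infty$ equal to $y_1$ near the origin. Then
$H^{k/2}u\in L^p$. This is clear for even $k$. For odd $k$, put
$\varphi=H^{(k-1)/2}u\in C_c^\infty$ and use
\[
H^{1/2}\varphi=\frac1{2\sqrt\pi}\int_0^\infty(I-P_t)\varphi\,\frac{dt}{t^{3/2}},\qquad
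\|(I-P_t)\varphi\|_p\le\min(t\|H\varphi\|_p,\,2\|\varphi\|_p).
\]
For $|\beta|=N+j$ we have
$\partial_x^\beta(|x|^N\partial_{y_1}u)=\partial_x^\beta|x|^N$ near the origin. If
$n=1$, this is a nonzero distribution supported at $x=0$. If $n\ge2$, then $|x|^N$ is
not a polynomial on the connected set $\R^n\setminus\{0\}$. So for some $\beta$ this
derivative is, away from $0$, a nonzero homogeneous function of degree $-j$. In
neither case is it locally in $L^p$ when $p\ge n/j$.
\end{proof}

\end{document}
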